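\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Mt}{\widetilde{M}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Why is it hard to count communities?\\ A short proof by deleting vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rush, Skerman, Wein and Yang showed that, for low-degree polynomials, counting the communities planted in a random graph is as hard as finding them. We give a short proof of their theorem in its full generality: Gaussian or binary observations, a growing number of unequal communities, and any fraction of planted vertices. The proof rests on an exact Taylor-type identity that expresses expectations under one planted model through the other model with a few vertices deleted. The identity is checked by multiplying out a product, and the lower bound follows by Cauchy--Schwarz. No recursion, induction or linear system is needed. The argument also weakens the original hypothesis on the degree $D$, replacing the factor $D^5(k^2/n\vee1)$ by $k^2/n+D$.
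\end{abstract}

\section{Introduction}

In the planted dense subgraph model~\cite{ACV,HWX}, about $k$ of the $n$ vertices of a random graph form a community in which edges are more likely than elsewhere. For a wide range of parameters the edge count reveals that a community is present, yet low-degree polynomials cannot find its members~\cite{SW22}. Rush, Skerman, Wein and Yang~\cite{RSWY} asked whether one can at least tell \emph{how many} communities there are in this range, and proved that low-degree polynomials cannot. The purpose of this paper is to give a simpler proof of their theorem.

\paragraph{One community or two.}
The basic example in~\cite{RSWY} has background edge probability $q$. One model contains a single community of expected size $k$ and edge probability $2q$. The other contains two communities, each of expected size $k/2$ and edge probability $3q$. Expected degrees agree in the two models, while triangles tell them apart once $qk^2/n$ is large. For this example we prove the following.

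\begin{theorem}[Informal]
If $q(k^2/n+D)=o(1)$, then no polynomial of degree $D$ separates the model with one community from the model with two.
\end{theorem}

Theorems~\ref{thm:G} and~\ref{thm:B} give the general statements. They contain the main theorems of~\cite{RSWY} (Theorems~2.4 and~2.5 of the extended version), including the upper bounds. The separate results of that paper on connections to recovery are not treated here.

\paragraph{Deleting vertices.}
A low-degree lower bound amounts to writing expectations under one model as weighted expectations under the other, with one small weight for each graph. In~\cite{RSWY}, the weight of a graph must correct for the weights of all its subgraphs, so the weights are defined by a recursion. Most of that proof goes into controlling the recursion. We instead attach the weight of a graph $\gamma$ to the signal \emph{with the vertices of $\gamma$ deleted}. Then $\gamma$ affects a larger graph only when it is a union of components of that graph, and the weight of a connected graph is just the difference of its two moments.

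It remains to put the deleted vertices back. If $k\le n/2$, a vertex carries no signal with probability at least $1/2$, so we can condition on this. If $k>n/2$, the signal in the hard regime is so weak that Taylor's formula suffices.

\subsection{Related Work and Open Problems}

\paragraph{The low-degree testing framework.}
The use of low-degree polynomials as a proxy for efficient tests was developed in~\cite{HS,Hop} among other works; see~\cite{Wein} for a survey. Schramm and Wein~\cite{SW22} showed how to handle a planted reference distribution by expanding in orthogonal polynomials of the noise. Our Lemma~\ref{lem:noise} is a form of this standard step.

\paragraph{Planted-versus-planted testing.}
The proof in~\cite{RSWY} adapts two bounds from~\cite{SW22}, establishes four structural properties of its recursive weights by induction, and bounds the weights by a further induction. A related recursion is used for planted coloring in~\cite{KVWX}. From~\cite{RSWY} we keep the moment formula~\eqref{eq:moment}, the observation that trees have equal moments in the two models, the rescaling of the binary model, and the two test statistics for the upper bounds. We prove again everything that we use.

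The closest later work is by Skeja, Guti\'errez Espinoza, Skerman and Wein~\cite{SGSW}, who build on Sohn and Wein~\cite{SW25}. They choose an orthonormal family in the noise and the labels, and they solve a linear system for a certificate, after reducing the system to connected graphs and pruning trees. This gives the sharp constant for strong separation, which we do not obtain, and it already reaches degrees of order $\lambda^{-2}$, where $\lambda$ is the signal strength. Their Gaussian lower bounds assume a fixed number of equal communities and $k=o(n)$, so they do not contain the theorem of~\cite{RSWY}.

The idea of letting the weights depend on the hidden labels is due to~\cite{SW25}. The certificate given there for planted submatrix, once summed over its label index, contains the same indicator as our~\eqref{eq:w-sparse}. Thus for $k\le n/2$ our weights are a certificate of the kind used in~\cite{SW25,SGSW}, and we do not claim that this certificate is new. Centering one connected component at a time, as we do in~\eqref{eq:delta}, also underlies the almost orthonormal bases of Carpentier, Giancola, Giraud and Verzelen~\cite{CGGV}. Our contribution is the route through the deletion identity, Lemma~\ref{lem:delete}. It removes the need for a basis in the labels, a matrix of inner products, a linear system or a pruning step. It involves no noise, so it serves both observation models at once, and it remains valid up to $k=n$.

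\paragraph{Open problems.}
When the number of communities grows, the upper and lower bounds below differ by powers of that number, and it would be good to close this gap. Our identity uses independence of the labels. We do not know an equally simple version for communities of prescribed sizes.

\section{Main results}

\subsection{Low-degree testing}

All parameters may depend on $n$ unless they are called constants, and limits are taken as $n\to\infty$.

\begin{definition}
For $D\ge1$, a \emph{degree-$D$ test} is a sequence $f=f_n$ of real polynomials of degree at most $D$ in the observations. It \emph{strongly separates} $\PP$ and $\QQ$ if
\[
\max\{\Var_\PP[f],\Var_\QQ[f]\}=o\big((\E_\PP[f]-\E_\QQ[f])^2\big),
\]
and it \emph{weakly separates} them if this holds with $O$ in place of $o$. In both cases the two means are required to differ for large $n$, which excludes constant $f$.
\end{definition}

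\subsection{Model formulation}

Let $0<k\le n$ and put $\rho=k/n$. Let $x=(x_1,\dots,x_M)$ have positive entries with sum $1$. Each vertex $i\in[n]$ independently receives a label $\sigma_i$, equal to $\ell\in[M]$ with probability $\rho x_\ell$ and to $\star$ with probability $1-\rho$. We write $S=\{i:\sigma_i\ne\star\}$ for the set of planted vertices.

\begin{definition}[Additive Gaussian model]
Let $\lambda>0$. Under $\PP_{\rm Gaussian}(n,k,\lambda,M,x)$, the observations $(Y_{ij})_{i\le j}$ are independent given $\sigma$. The law of $Y_{ij}$ is $\mathcal N(\lambda/x_\ell,1)$ if $\sigma_i=\sigma_j=\ell\in[M]$, and $\mathcal N(0,1)$ otherwise.
\end{definition}

\begin{definition}[Binary observation model]
Let $q>0$ and $s\ge0$ satisfy $q+s/\min_\ell x_\ell\le1$. Under $\PP_{\rm Binary}(n,k,q,s,M,x)$, the observations $(Y_{ij})_{i<j}$ are independent given $\sigma$. The law of $Y_{ij}$ is $\mathrm{Bernoulli}(q+s/x_\ell)$ if $\sigma_i=\sigma_j=\ell\in[M]$, and $\mathrm{Bernoulli}(q)$ otherwise.
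\end{definition}

We test the community structure $(M,x)$ against another one, $(M',x')$. Throughout,
\[
\Mh=\max\{M,M'\},\qquad \Mt=|M-M'|,\qquad L=\max\Big\{\max_\ell \frac1{x_\ell},\ \max_\ell\frac1{x'_\ell}\Big\}.
\]
Both theorems assume, as in~\cite{RSWY}, that for some constant $C>0$,
\begin{equation}\label{eq:balance}
M\min_\ell x_\ell\ge C\qquad\text{and}\qquad M'\min_\ell x'_\ell\ge C.
\end{equation}
This gives $\Mh\le L\le\Mh/C$.

\begin{theorem}[Additive Gaussian model]\label{thm:G}
Let $\PP=\PP_{\rm Gaussian}(n,k,\lambda,M,x)$ and $\QQ=\PP_{\rm Gaussian}(n,k,\lambda,M',x')$, and assume~\eqref{eq:balance}.
\begin{itemize}
\item If $\Mh^2\lambda^2(k^2/n+D)=o(1)$, then $\PP$ and $\QQ$ are not weakly separated by any degree-$D$ test.
\item If $\Mt^2\lambda^2k^2/n$ and $\Mt^2k/\Mh^2$ tend to infinity, then $\PP$ and $\QQ$ are strongly separated by a degree-$1$ test.
\end{itemize}
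\end{theorem}

\begin{theorem}[Binary observation model]\label{thm:B}
Let $\PP=\PP_{\rm Binary}(n,k,q,s,M,x)$ and $\QQ=\PP_{\rm Binary}(n,k,q,s,M',x')$. Assume~\eqref{eq:balance}, and that $q+s/\min_\ell x_\ell\le\tau_1$ for a constant $\tau_1<1$.
\begin{itemize}
\item If $\Mh^2(s^2/q)(k^2/n+D)=o(1)$, then $\PP$ and $\QQ$ are not weakly separated by any degree-$D$ test.
\item If $\Mt^{2/3}(s^2/q)k^2/n$, $\Mh^{-1/3}sk$ and $\Mt^2k/\Mh^2$ tend to infinity, then $\PP$ and $\QQ$ are strongly separated by a degree-$3$ test.
\end{itemize}
\end{theorem}

The statements in~\cite{RSWY} are the same, except that their lower bounds have $D^5(k^2/n\vee1)$ in place of $k^2/n+D$. They follow from ours because $k^2/n+D\le2D(k^2/n\vee1)$.

\subsection{Proof overview}

\paragraph{Main quantity to bound: the gap between the means.}
In the binary model, set
\[
c=\sqrt{q(1-\tau_1)},\qquad \lambda=s/c.
\]
In both models, set $\Lambda=L\lambda$. The two lower bounds come from one inequality, valid for every $n$.

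\begin{proposition}\label{prop:main}
In the setting of either theorem, suppose that $\eps:=120\,\Lambda^2(k^2/n+D)<1$. Then every polynomial $f$ of degree at most $D$ satisfies
\[
(\E_\QQ[f]-\E_\PP[f])^2\le\frac{\eps}{1-\eps}\,\Var_\PP[f].
\]
\end{proposition}

\paragraph{Removing the noise.}
Let $N=n(n+1)/2$. From the labels $\sigma$ of $\PP$, define the \emph{signal} $X=(X_{ij})_{i\le j}\in\RR^N$ by
\[
X_{ij}=\begin{cases}\lambda/x_\ell&\text{if }\sigma_i=\sigma_j=\ell\in[M],\\ 0&\text{otherwise.}\end{cases}
\]
Define $X'$ in the same way from $x'$ and the labels of $\QQ$. All entries of $X$ and $X'$ lie in $[0,\Lambda]$. For $\alpha\in\NN^N$, where $\NN=\{0,1,\dots\}$, we use the usual multi-index notation $|\alpha|$, $\alpha!$, $\binom\alpha\gamma$, $z^\alpha$ and $\partial^\alpha$, and $\gamma\le\alpha$ is meant coordinatewise.

The noise enters the lower bound only through the next lemma. It is Parseval's identity given the labels, and Section~\ref{sec:noise} has the short verification.

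\begin{lemma}\label{lem:noise}
In either model, for each polynomial $f$ of degree at most $D$ there is a polynomial $F$ on $\RR^N$ of degree at most $D$ such that
\[
\E_\PP[f]=\E[F(X)],\qquad \E_\QQ[f]=\E[F(X')],\qquad
\sum_{\alpha\ne0}\frac{\E[(\partial^\alpha F(X))^2]}{\alpha!}\le\Var_\PP[f].
\]
\end{lemma}

\paragraph{Combining the pieces.}
The lemma suggests expanding $\E[F(X')]$ in the derivatives of $F$ at $X$. Section~\ref{sec:algebra} gives such an expansion, in which only graphs with at most as many vertices as edges appear. Section~\ref{sec:proof} applies Cauchy--Schwarz and sums over these graphs.

\section{The algebra of vertex deletion}\label{sec:algebra}

\subsection{Graphs and their moments}

Regard $\alpha\in\NN^N$ as a multigraph on $[n]$, loops allowed, with $\alpha_{ij}$ copies of the edge $ij$. It has $|\alpha|$ edges. Let $V(\alpha)$ be the set of vertices that meet an edge, let $v(\alpha)=|V(\alpha)|$, and let $\cC(\alpha)$ be the set of connected components on $V(\alpha)$.

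The labels are independent, so $\E[X^\alpha]=\prod_{\beta\in\cC(\alpha)}\E[X^\beta]$. For a connected graph $\beta\ne0$, the monomial $X^\beta$ vanishes unless all vertices of $\beta$ have the same label $\ell\in[M]$. Hence
\begin{equation}\label{eq:moment}
\E[X^\beta]=\rho^{v(\beta)}\lambda^{|\beta|}\sum_\ell x_\ell^{\,v(\beta)-|\beta|}.
\end{equation}
The same facts hold for $X'$, with $x'$ in place of $x$. For any graph $\gamma$, define
\begin{equation}\label{eq:delta}
\delta_\gamma=\prod_{\beta\in\cC(\gamma)}\big(\E[(X')^\beta]-\E[X^\beta]\big),\qquad\text{so that }\delta_0=1.
\end{equation}

\begin{lemma}\label{lem:delta}
We have $|\delta_\gamma|\le\rho^{v(\gamma)}\Lambda^{|\gamma|}$, and $\delta_\gamma=0$ whenever $v(\gamma)>|\gamma|$.
\end{lemma}

\begin{proof}
Since $0\le X^\beta\le\Lambda^{|\beta|}\mathbf 1\{V(\beta)\subseteq S\}$, the moment $\E[X^\beta]$ lies in $[0,\rho^{v(\beta)}\Lambda^{|\beta|}]$. So does $\E[(X')^\beta]$, and the bound follows. If $v(\gamma)>|\gamma|$, then some component $\beta$ is a tree. For it $v(\beta)-|\beta|=1$, so the sum in~\eqref{eq:moment} equals $1$ in both models.
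\end{proof}

\subsection{Deleting vertices and putting them back}

Let $X_{-\gamma}$ be obtained from $X$ by setting to zero every entry $X_{ij}$ with $i$ or $j$ in $V(\gamma)$. All sums below are finite, because $F$ is a polynomial.

\begin{lemma}[Deletion identity]\label{lem:delete}
For every polynomial $F$ on $\RR^N$,
\[
\E[F(X')]=\sum_\gamma\frac{\delta_\gamma}{\gamma!}\,\E\big[(\partial^\gamma F)(X_{-\gamma})\big].
\]
\end{lemma}

\begin{proof}
By linearity we may take $F(z)=z^\alpha$. The right side is then $\sum_{\gamma\le\alpha}\binom\alpha\gamma\delta_\gamma\,\E[(X_{-\gamma})^{\alpha-\gamma}]$. A term vanishes if some edge of $\alpha-\gamma$ meets $V(\gamma)$. The remaining $\gamma$ are exactly the unions of components of $\alpha$, and for these $\binom\alpha\gamma=1$ and $(X_{-\gamma})^{\alpha-\gamma}=X^{\alpha-\gamma}$. So the right side equals
\[
\sum_{J\subseteq\cC(\alpha)}\ \prod_{\beta\in J}\delta_\beta\prod_{\beta\in\cC(\alpha)\setminus J}\E[X^\beta]
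=\prod_{\beta\in\cC(\alpha)}\big(\delta_\beta+\E[X^\beta]\big)=\E[(X')^\alpha].\qedhere
\]
\end{proof}

Next we move the derivatives from $X_{-\gamma}$ back to $X$.

\begin{lemma}\label{lem:weights}
There are functions $w_\alpha$ of the labels $\sigma$, with $w_0=1$, such that for every polynomial $F$,
\begin{equation}\label{eq:expansion}
\E[F(X')]=\sum_\alpha\frac{\E[w_\alpha\,\partial^\alpha F(X)]}{\alpha!}.
\end{equation}
They satisfy $\E[w_\alpha^2]\le(2\rho)^{2v(\alpha)}(2\Lambda)^{2|\alpha|}$, and $w_\alpha=0$ whenever $v(\alpha)>|\alpha|$.
\end{lemma}

\begin{proof}
\emph{If $\rho\le1/2$, we condition.} The array $X_{-\alpha}$ depends only on the labels outside $V(\alpha)$. It is therefore independent of the event $\{V(\alpha)\cap S=\varnothing\}$, on which it equals $X$. So Lemma~\ref{lem:delete} is~\eqref{eq:expansion} with
\begin{equation}\label{eq:w-sparse}
w_\alpha=\delta_\alpha\,\frac{\mathbf 1\{V(\alpha)\cap S=\varnothing\}}{(1-\rho)^{v(\alpha)}}.
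\end{equation}
Here $\E[w_\alpha^2]=\delta_\alpha^2(1-\rho)^{-v(\alpha)}\le2^{v(\alpha)}\delta_\alpha^2$, and both claims follow from Lemma~\ref{lem:delta}.

\emph{If $\rho>1/2$, we use Taylor's formula.} Substitute
\[
(\partial^\gamma F)(X_{-\gamma})=\sum_{\alpha\ge\gamma}\frac{(X_{-\gamma}-X)^{\alpha-\gamma}}{(\alpha-\gamma)!}\,\partial^\alpha F(X)
\]
into Lemma~\ref{lem:delete}. This gives~\eqref{eq:expansion} with
\[
w_\alpha=\sum_{\gamma\le\alpha}\binom\alpha\gamma\,\delta_\gamma\,(X_{-\gamma}-X)^{\alpha-\gamma}.
\]
By Lemma~\ref{lem:delta}, $|w_\alpha|\le\sum_{\gamma\le\alpha}\binom\alpha\gamma\Lambda^{|\alpha|}=(2\Lambda)^{|\alpha|}$, which is enough because $2\rho>1$. In a nonzero term, $v(\gamma)\le|\gamma|$ and every edge of $\alpha-\gamma$ meets $V(\gamma)$. Each such edge adds at most one vertex, so $w_\alpha\ne0$ forces $v(\alpha)\le v(\gamma)+|\alpha-\gamma|\le|\alpha|$.
\end{proof}

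\section{Proof of Theorems~\ref{thm:G} and~\ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $F$ from Lemma~\ref{lem:noise}. In~\eqref{eq:expansion}, the left side is $\E_\QQ[f]$, the term $\alpha=0$ is $\E_\PP[f]$, and the terms with $|\alpha|>D$ vanish. By Cauchy--Schwarz and Lemma~\ref{lem:noise},
\begin{equation}\label{eq:CS}
(\E_\QQ[f]-\E_\PP[f])^2\le\Var_\PP[f]\ \sum_{d=1}^D\ \sum_{|\alpha|=d}\frac{\E[w_\alpha^2]}{\alpha!}.
\end{equation}
Fix $d$. By Lemma~\ref{lem:weights}, only graphs with $v\le d$ vertices contribute. A given set of $v$ vertices has $m=v(v+1)/2\le d^2$ possible edges. By the multinomial theorem, the sum of $1/\alpha!$ over all $d$-edge graphs inside this set is $m^d/d!$. Writing $y=4k^2/n$, we obtain
\[
\sum_{|\alpha|=d}\frac{\E[w_\alpha^2]}{\alpha!}
\le(2\Lambda)^{2d}\,\frac{d^{2d}}{d!}\sum_{v=0}^d\binom nv(2\rho)^{2v}
\le(2\Lambda)^{2d}\,\frac{d^{2d}}{d!}\sum_{v=0}^d\frac{y^v}{v!}
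\le(2\Lambda)^{2d}\,\frac{d^{2d}}{d!}\cdot\frac{(y+d)^d}{d!}.
\]
The last step is the binomial theorem together with $d^{\,d-v}\ge(d-v)!$. Since $d^d/d!\le e^d$ and $16e^2<120$, the right side is at most $\big(4e^2\Lambda^2(y+D)\big)^d\le\eps^d$. Summing over $d$ in~\eqref{eq:CS} completes the proof.
\end{proof}

For the upper bounds we use one more consequence of~\eqref{eq:moment}. A connected graph $\beta\neq0$ has $|\beta|-v(\beta)+1\ge0$, so $x_\ell^{\,v(\beta)-|\beta|}\le x_\ell L^{|\beta|-v(\beta)+1}$. Therefore
\begin{equation}\label{eq:moment-bound}
\E[X^\beta]\le\rho^{v(\beta)}\lambda^{|\beta|}L^{|\beta|-v(\beta)+1},
\end{equation}
and the same holds for $X'$.

\begin{proof}[Proof of Theorem~\ref{thm:G}]
\emph{Hard regime.} As $\Lambda\le\Mh\lambda/C$, Proposition~\ref{prop:main} applies with $\eps=o(1)$. Every degree-$D$ test thus has $(\E_\QQ[f]-\E_\PP[f])^2\le o(1)\cdot\Var_\PP[f]$, which rules out weak separation.

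\medskip\noindent
\emph{Easy regime.} The trace $T=\sum_iY_{ii}$ is a sum of independent terms. By~\eqref{eq:moment} for a loop, its two means are $Mk\lambda$ and $M'k\lambda$. By~\eqref{eq:moment-bound} for a double loop, its variance is at most $n+k\lambda^2L^2$ in either model. The ratio of the variance to the squared gap is at most
\[
\frac{n}{\Mt^2\lambda^2k^2}+\frac{L^2}{\Mt^2k}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Hard regime.} Now $\Lambda^2\le\Mh^2s^2/\big(C^2q(1-\tau_1)\big)$, so Proposition~\ref{prop:main} again applies with $\eps=o(1)$.

\medskip\noindent
\emph{Easy regime.} Following~\cite{RSWY}, we use the signed triangle count of~\cite{BDER},
\begin{equation}\label{eq:triangle}
T=\sum_{h<i<j}R_{hi}R_{hj}R_{ij},\qquad R_{ij}=Y_{ij}-q.
\end{equation}
Put $a=ks$ and $b=nq$. By Lemma~\ref{lem:triangle} below, the gap between the means is $(1+o(1))\Mt a^3/6$, and both variances are at most
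\begin{equation}\label{eq:variance}
\frac{L^2}{k}(a^6+a^5)+qLa^4+(a+b)^3+La^3.
\end{equation}
We need each term to be $o(\Mt^2a^6)$. The three hypotheses say that
\[
b=o(\Mt^{2/3}a^2),\qquad L=o(a^3),\qquad L^2/k=o(\Mt^2).
\]
For large $n$ we have $1\le\Mt\le L$, so in particular $a\to\infty$. This settles the first, third and fourth terms of~\eqref{eq:variance}. For the second, $q\le b/k$ gives $qL\le b\,(L^2/k)/\Mt=o(\Mt^{5/3}a^2)$.
\end{proof}

\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:noise}}\label{sec:noise}

In each model we choose $F$ so that the conditional mean of $f$ given the labels is $F(X)$ under $\PP$ and $F(X')$ under $\QQ$. Since $\Var_\PP[f]\ge\E\big[\Var_\PP[f\mid\sigma]\big]$, it is then enough to show
\begin{equation}\label{eq:parseval}
\Var_\PP[f\mid\sigma]\ge\sum_{\alpha\ne0}\frac{(\partial^\alpha F(X))^2}{\alpha!}.
\end{equation}

\emph{Gaussian model.} Let $F(z)=\E[f(z+Z)]$ with $Z\sim\mathcal N(0,I_N)$. The Hermite polynomials $H_\alpha$ form an orthogonal basis for the polynomials in $Z$, with $H_0=1$ and $\E[H_\alpha(Z)^2]=\alpha!$. Gaussian integration by parts gives $\E[f(z+Z)H_\alpha(Z)]=\partial^\alpha F(z)$. Parseval's identity at $z=X$ is~\eqref{eq:parseval}, with equality.

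\emph{Binary model.} As $Y_{ij}^2=Y_{ij}$, we may take $f$ to be multilinear. Let $F(z)=f\big((q+cz_{ij})_{i<j}\big)$; it has the required conditional means by multilinearity. Under $\PP$, put $p_{ij}=q+cX_{ij}\in[q,\tau_1]$ and $\xi_{ij}=(Y_{ij}-p_{ij})/c$. Taylor's formula gives
\[
f(Y)=\sum_\alpha\partial^\alpha F(X)\,\xi^\alpha,
\]
where the sum is over simple graphs. These have $\alpha!=1$, and all other derivatives of $F$ vanish. Given $\sigma$, the $\xi_{ij}$ are independent, with mean zero and variance $p_{ij}(1-p_{ij})/c^2\ge1$. So the $\xi^\alpha$ are orthogonal with second moments at least $1$, which proves~\eqref{eq:parseval}. \qed

\subsection{Moments of the signed triangle count}

\begin{lemma}\label{lem:triangle}
The statistic~\eqref{eq:triangle} has mean $\binom n3\rho^3s^3M$ under $\PP$ and $\binom n3\rho^3s^3M'$ under $\QQ$. In both models its variance is at most~\eqref{eq:variance}.
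\end{lemma}

\begin{proof}
We work under $\PP$; the argument for $\QQ$ is identical. Given $\sigma$, the $R_{ij}$ are independent, with means $W_{ij}=cX_{ij}$ and second moments
\[
q(1-q)+(1-2q)W_{ij}\le q+W_{ij}.
\]
Formulas~\eqref{eq:moment} and~\eqref{eq:moment-bound} hold for $W$ with $s$ in place of $\lambda$. The first of them, applied to a triangle, gives the mean.

The terms of $T$ for vertex-disjoint triangles are independent. For any other pair, the covariance is at most the expected product, because the means are nonnegative. There are at most $n^5$, $n^4$ and $n^3$ ordered pairs of triangles with exactly one, two and three common vertices, respectively. We bound each class using~\eqref{eq:moment-bound}.

With one common vertex, the union is connected and has five vertices and six edges. These pairs contribute at most
\[
n^5\rho^5s^6L^2=a^6L^2/k.
\]
With two common vertices, the union is a four-cycle with a doubled chord $ij$, and the chord gives a factor at most $q+W_{ij}$. These pairs contribute at most
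\[
n^4\big(q\rho^4s^4L+\rho^4s^5L^2\big)=qLa^4+a^5L^2/k.
\]
Identical triangles contribute at most
\[
n^3\,\E\big[(q+W_{12})(q+W_{13})(q+W_{23})\big]
\le n^3\big(q^3+3q^2\rho^2s+3q\rho^3s^2+\rho^3s^3L\big)\le(a+b)^3+La^3.
\]
The three bounds add up to~\eqref{eq:variance}.
\end{proof}

\end{document}
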